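\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Abelian varieties in Brill--Noether loci and coverings]{Abelian varieties in Brill--Noether loci and coverings of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $g$ such that $W_d(C)$ contains a translate of an abelian variety $A$ of dimension $a>0$. Abramovich and Harris suggested that $C$ should then cover a curve of smaller positive genus. We prove that this is so as soon as $g-1>\max\{32\,d^2/a^2,\ 20\,d\log_2^2(4d)\}$, and that the jacobian of the quotient curve accounts for more than half of $A$. The threshold known so far has order $d^2/a$. The first term of our bound is optimal up to the constant, and the second one up to a factor $O(\log^2 d)$.
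\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the following situation, first studied by Abramovich and Harris in \cite{ah}:
\begin{itemize}
\item[(*)] $C$ is a smooth, irreducible, projective complex curve of genus $g$, $A\subseteq J(C)$ is an abelian subvariety of dimension $a>0$, and the Brill--Noether locus $W_d(C)$ contains a translate $L+A$ of $A$.
\end{itemize}

Its interest comes from Faltings' theorem \cite{f}: if $C$ is defined over a number field, then all but finitely many rational points of $W_d(C)$ lie on such translates. The obvious instance of (*) is given by a morphism $\pi\colon C\to X$ of degree $k$ onto a curve of genus $h>0$, since $\pi^*(J^h(X))\subseteq W_{kh}(C)$. The question raised in \cite{ah} is to what extent (*) always comes from a covering. The precise conjecture made there is that, for $d<g$, the curve $C$, or at least a curve dominating it, has a map of degree at most $d/a$ to a curve of genus $a$.

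Debarre and Fahlaoui \cite{df} disproved the conjecture in this form. The problem thus became to find the values of $(g,d,a)$ for which (*) does force a covering. Two kinds of answers are known.

The first kind concerns the largest possible $a$. If $d<g$, then $2a\leqslant d$ by \cite{df}. Completing the results of \cite{df}, Ciliberto, Mendes Lopes and Pardini \cite{cmp} classified the extremal cases, which all come from double covers.

The second kind holds for all $a$ and rests on Castelnuovo's bound. One has $\dim|2L|\geqslant a$ (see \cite{ah}), and this leads to a covering when $g$ exceeds a threshold of order $d^2/a$. Along these lines, Kadets and Vogt \cite{kv} proved that a curve with infinitely many points of degree $d$ either gets them from a covering or has genus bounded by a quadratic function of $d$. For curves of degree $d$ generating a polarized abelian variety of dimension $a$, Debarre \cite{deb} and, in the principally polarized case, Pareschi and Popa \cite{pp} proved genus bounds with leading terms $2d^2/(a-1)$ and $d^2/2a$ respectively.

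Here we determine the true order of the threshold, up to logarithmic factors and uniformly in $d$ and $a$. Throughout, $\log$ is the logarithm in base $2$. We prove (see Theorem \ref{thm:main}) that whenever (*) holds there is a morphism $\pi\colon C\to X$, of degree $k\geqslant 1$, onto a smooth curve of genus $h$, such that
\begin{equation}\label{eq:intro}
\dim\bigl(A\cap \pi^*(J(X))\bigr)>\frac a2,\qquad
k(h-1)\leqslant \max\Bigl\{\frac{32\,d^2}{a^2},\ 20\,d\log^2(4d)\Bigr\}.
\end{equation}
If $g-1$ is larger than this maximum, then $k\geqslant 2$, so $C$ covers a curve of smaller positive genus. Moreover:
\begin{itemize}
\item[(i)] if $a\geqslant 4\sqrt d$, then $A\cap\pi^*(J(X))$ has codimension less than $8d/a$ in $A$, and $k\leqslant 54\,(d/a)\log^2(4d)$. Up to the last factor and the constant, this is the degree predicted in \cite{ah} (see Corollary \ref{cor:large});
\item[(ii)] a curve of degree $d$ in a simple polarized abelian variety of dimension $a$ has geometric genus $O(d^2/a^2+d\log^2(4d))$ (see Corollary \ref{cor:simple});
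\item[(iii)] for all $a\geqslant 3$ and all multiples $d>2a^2$ of $a$, there are curves as in (*) with $g>d^2/2a^2$ which cover no curve of smaller positive genus (see Example \ref{ex:sharp}).
\end{itemize}
So the threshold is determined up to an absolute constant when $a\leqslant \sqrt d/\log d$. We do not know whether the logarithms are needed. Because of them, \eqref{eq:intro} gives no information when $g$ is close to $d$, and in this sense it is complementary to \cite{cmp}. We have not tried to optimize the constants.

It is observed in \cite{cmp} that curves on irregular surfaces give instances of (*). Our proof goes in the opposite direction: starting from (*), it builds an irregular variety around the curve. Sums of four divisors of $L+A$ map $C$ onto a curve $\Gamma\subset \pp^n$ of degree at most $4d$. We show that the map from $C$ to the dual abelian variety $\widehat A$ extends to the base locus of the quadrics through $\Gamma$, and that the family of divisors extends too. In this base locus we then construct a log canonical centre $Y\supseteq\Gamma$ of a divisor of degree $n+O(\log^2 d)$. Vanishing theorems bound the genus of any curve dominated by $Y$.

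Next we look at the $1$--forms on $Y$ coming from $\widehat A$. Their wedge products span a space of dimension less than $n$. By the Hodge index theorem, either this space has dimension at least $a^2/4$, or more than half of the forms come from a curve. In the first case Castelnuovo's bound for $\Gamma$ gives the first term in \eqref{eq:intro}. In the second case the curve in question is $X$, and we get the second term.

In \S\ref{sec:proj} we prove the results on projective curves and on $1$--forms which we need; they are independent of (*). In \S\ref{sec:main} we prove the main theorem and discuss its consequences and its sharpness.

\section{Curves in projective space and related subvarieties}\label{sec:proj}

\subsection{Generalities}
Let $\Gamma\subset\pp^n$ be a reduced, irreducible curve of degree $\delta>n\geqslant 2$, with generic point $\eta$. We say that an effective $\Q$--divisor $\Delta$ on $\pp^n$ is \emph{lc} if the pair $(\pp^n,\Delta)$ is log canonical at $\eta$. A \emph{centre} of $\Delta$ is then a log canonical centre of the pair which contains $\Gamma$. We use the following standard facts.
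\begin{itemize}
\item[(F1)] If $\Delta$ is lc, every component through $\Gamma$ of the intersection of two centres is a centre \cite[Proposition 1.5]{kaw}. Hence, if $\Delta$ has a centre, it has a smallest one, denoted by $Y(\Delta)$. If it has none, we set $Y(\Delta)=\pp^n$.
\item[(F2)] (Tie breaking, see \cite[\S 1]{kaw} or \cite[Proposition 8.7.1]{kol2}.) If $\Delta$ is lc and $Y(\Delta)\neq\pp^n$, there is an lc divisor $\Delta'$, of degree arbitrarily close to $\deg(\Delta)$, with the following property: exactly one divisor over $\pp^n$ has discrepancy $-1$ for $\Delta'$ and image containing $\Gamma$, and this image is $Y(\Delta)$.
\item[(F3)] (Koll\'ar's vanishing \cite[Theorem 10.19]{kol1}.) Let $\mu\colon E\to Y$ be a surjective morphism of projective varieties, with $E$ smooth. Let $\mathcal L\equiv K_E+B+\mu^*M$ be a line bundle, where $M$ is an ample $\Q$--divisor and $B$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(Y,\mu_*\mathcal L)=0$ for $i>0$.
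\end{itemize}

The \emph{deficit} of an lc divisor $\Delta$ is
\[
\df(\Delta)=\sup\{t\geqslant 0\ |\ (\pp^n,\Delta,\mathcal I_\Gamma^{\,t})\text{ is log canonical at }\eta\}.
\]
In particular $\df(0)=n-1$. This notion, and its use in cutting down centres, come from the work of Ein \cite{ein} and Helmke \cite{hel} on Fujita's conjecture, where $\eta$ is a closed point.

\begin{lem}\label{lem:deficit}
Let $\Delta$ be lc. Then:
\begin{itemize}
\item[(i)] $0\leqslant \df(\Delta)\leqslant \dim (Y(\Delta))-1$;
\item[(ii)] if $F$ is a hypersurface containing $\Gamma$ but not $Y(\Delta)$, there is a rational number $c>0$ such that $\Delta'=\Delta+cF$ is lc, $Y(\Delta')\subsetneq Y(\Delta)$ and
\[
c\cdot\mult_\Gamma (F)\leqslant \df(\Delta)-\df(\Delta').
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Set $s=\dim(Y(\Delta))$ and assume $\df(\Delta)>s-1$. Let $F_1,\dots,F_s$ be general hypersurfaces of large degree through $\Gamma$, and set $\Delta_1=\Delta+F_1+\dots+F_{s-1}$. By Bertini's theorem on a log resolution of $\Delta$ and $\mathcal I_\Gamma$, the divisor $\Delta_1+\epsilon F_s$ is lc for small $\epsilon>0$. Now $\Gamma$ is a component of $Y(\Delta)\cap F_1\cap\dots\cap F_{s-1}$, so by (F1) it is a centre of $\Delta_1$. As $\Gamma\subseteq F_s$, the divisor $\Delta_1+\epsilon F_s$ cannot be lc, a contradiction.

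(ii) Let $c$ be the largest number such that $\Delta+cF$ is lc. It is positive, because $F$ contains no centre of $\Delta$. The centres of $\Delta$ are centres of $\Delta'$, and $\Delta'$ has a centre contained in $F$. Hence $Y(\Delta')\subseteq Y(\Delta)\cap F$. Finally, a local equation of $F$ at $\eta$ lies in $\mathcal I_\Gamma^{\mult_\Gamma(F)}$, so $\df(\Delta)\geqslant \df(\Delta')+c\cdot\mult_\Gamma(F)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $Y\subseteq \pp^n$ be an irreducible variety of dimension $s\geqslant 2$ containing $\Gamma$. Then there is a hypersurface $F$ containing $\Gamma$ but not $Y$, with
\[
\deg (F)\leqslant \delta^{2/(s-1)}\mult_\Gamma(F).
\]
\end{lem}

\begin{proof}
Project to $\pp^s$ from a linear space disjoint from $Y$. Then $Y$ maps onto $\pp^s$, and $\Gamma$ maps onto a curve $\bar\Gamma$ of degree at most $\delta$. Choose affine coordinates $y_1,\dots,y_s$ such that $y_s$ is a nonconstant function on $\bar\Gamma$. A polynomial of degree at most $m$ has multiplicity at least $\ell$ along $\bar\Gamma$ if all its derivatives of order less than $\ell$ with respect to $y_1,\dots,y_{s-1}$ vanish on $\bar \Gamma$. Each derivative gives at most $m\delta+1$ linear conditions. So a nonzero such polynomial exists if
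\[
\binom{m+s}{s}>\binom{\ell+s-2}{s-1}(m\delta+1).
\]
Set $t=\delta^{2/(s-1)}$ and $m=\lfloor t\ell\rfloor$. Since $t^{s-1}=\delta^2>s\delta$, the inequality holds for $\ell\gg0$. We take for $F$ the cone over the resulting hypersurface of $\pp^s$.
\end{proof}

\subsection{The base locus of the quadrics through a curve}
We keep the above notation and set $\lambda=2\log\delta$.

\begin{lem}\label{lem:centre}
There is an lc divisor $\Delta$ such that $Y(\Delta)$ lies on all quadrics containing $\Gamma$, and
\[
\dim(Y(\Delta))<\lambda+1,\qquad \deg(\Delta)\leqslant n-1+\lambda(1+\ln\delta).
\]
\end{lem}

\begin{proof}
For $j\geqslant 1$ set $t_j=\min\{2,\delta^{2/j}\}=2^{\min\{1,\lambda/j\}}$. The sequence $t_j$ is nonincreasing, and $t_j\leqslant 1+\lambda/j$ because $2^x\leqslant 1+x$ on $[0,1]$. Let $t(u)$ be the function equal to $t_j$ on $(j-1,j]$.

We start from $\Delta=0$. Suppose that $\Delta$ is lc and set $s=\dim(Y(\Delta))$. If $s\geqslant \lambda+1$, let $F$ be given by Lemma \ref{lem:count}. If $s<\lambda+1$, let $F$ be a quadric containing $\Gamma$ but not $Y(\Delta)$; if there is no such quadric, we stop. Whenever $F$ is defined, one has $s\geqslant 2$ and $\deg(F)\leqslant t_{s-1}\mult_\Gamma(F)$. We replace $\Delta$ by the divisor $\Delta'$ of Lemma \ref{lem:deficit}, (ii). Since $\df(\Delta)\leqslant s-1$, we have
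\[
\deg(\Delta')-\deg(\Delta)\leqslant t_{s-1}\bigl(\df(\Delta)-\df(\Delta')\bigr)\leqslant \int_{\df(\Delta')}^{\df(\Delta)}t(u)\,du .
\]
The dimension of $Y(\Delta)$ drops at each step, so the process stops. The last divisor has degree at most
\[
\int_0^{n-1}t(u)\,du=\sum_{j=1}^{n-1}t_j\leqslant n-1+\lambda\sum_{j=1}^{n-1}\frac 1j\leqslant n-1+\lambda(1+\ln\delta).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
There is an irreducible variety $Y\subseteq\pp^n$, containing $\Gamma$ and lying on all quadrics through $\Gamma$, with the following property. If $f\colon Y\to \bar X$ is a morphism onto a curve of geometric genus $h$, and $f|_\Gamma$ has degree $e>0$, then
\[
e(h-1)\leqslant 5\,\delta\log^2\delta .
\]
\end{prop}

\begin{proof}
Let $\Delta$ be as in Lemma \ref{lem:centre} and set $Y=Y(\Delta)$. If $Y=\pp^n$, there is no morphism $f$ as in the statement. Otherwise let $\Delta'$ be as in (F2), of degree $T<\deg(\Delta)+\frac12$. Let $\mu\colon \widetilde\pp\to\pp^n$ be a log resolution of $\Delta'$ and write
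\[
K_{\widetilde\pp}=\mu^*(K_{\pp^n}+\Delta')-E+\sum a_iE_i ,
\]
where $\mu(E)=Y$, and $a_i>-1$ whenever $\Gamma\subseteq\mu(E_i)$. Set $R=\sum\lceil a_i\rceil E_i$ and $\mathcal G=\mu_*\OO_E(R)$, which is a coherent sheaf on $Y$.

The positive part of $R$ is exceptional and the image of its negative part does not contain $\Gamma$. So $\mathcal J_1=\mu_*\OO(R)$ is an ideal sheaf, trivial at $\eta$. The sheaf $\mathcal J_2=\mu_*\OO(R-E)$ is the multiplier ideal of $\Delta'$, and it is contained in $\mathcal I_Y$. By local vanishing \cite[Theorem 9.4.1]{laz} one has $R^1\mu_*\OO(R-E)=0$, hence $\mathcal G=\mathcal J_1/\mathcal J_2$. We obtain a map
\begin{equation}\label{eq:toGamma}
\mathcal G\longrightarrow \OO_\Gamma
\end{equation}
which is surjective at $\eta$.

Let $H$ be the hyperplane class and set $B=\sum(\lceil a_i\rceil-a_i)E_i$. For every integer $j$ we have
\[
(R+j\mu^*H)|_E\equiv K_E+B|_E+(j+n+1-T)\,\mu^*H|_E .
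\]
By (F3), $H^i(Y,\mathcal G(j))=0$ for $i>0$ and $j\geqslant \lfloor T\rfloor-n$. Set $m=\lfloor T\rfloor-n+\dim(Y)$. Then $H^1(Y,\mathcal G(m))=0$. Moreover $\mathcal G$ is $m$--regular in the sense of Castelnuovo--Mumford, so $\mathcal G(m)$ is globally generated. By Lemma \ref{lem:centre}, and since $\log\delta>3/2$, we have
\begin{equation}\label{eq:m}
m\leqslant \lambda(2+\ln\delta)+\tfrac12=(2\ln 2)\log^2\delta+4\log\delta+\tfrac12\leqslant 5\log^2\delta .
\end{equation}

Now let $f$ be as in the statement. Let $X$ and $\widetilde\Gamma$ be the normalizations of $\bar X$ and $\Gamma$, and let $\varphi\colon E\to X$ and $\pi\colon\widetilde\Gamma\to X$ be the morphisms induced by $f$. The vector bundle $\mathcal V=\varphi_*\OO_E(R+m\mu^*H)$ on $X$ has direct image $f_*(\mathcal G(m))$ on $\bar X$. Hence $H^1(X,\mathcal V)=0$ by the Leray spectral sequence.

As $\mathcal G(m)$ is globally generated, \eqref{eq:toGamma} induces a nonzero $\OO_{\bar X}$--linear map $\mathcal V\to\pi_*\OO_{\widetilde\Gamma}(m)$. This map is $\OO_X$--linear, because it is so generically and its target is torsion free. So there is a nonzero map $\pi^*\mathcal V\to\OO_{\widetilde\Gamma}(m)$.

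Every quotient bundle of $\mathcal V$ has vanishing $H^1$, hence slope at least $h-1$ by Riemann--Roch. So all Harder--Narasimhan slopes of $\mathcal V$ are at least $h-1$. In characteristic zero $\pi^*$ preserves semistability, thus all Harder--Narasimhan slopes of $\pi^*\mathcal V$ are at least $e(h-1)$. It follows that $e(h-1)\leqslant m\delta$, and we conclude by \eqref{eq:m}.
\end{proof}

\begin{rem}
If $\Gamma$ is cut out by quadrics, then $Y=\Gamma$ and Proposition \ref{prop:key} bounds the genus of $\Gamma$. Bounds of this kind belong to the circle of the conjectures of Eisenbud, Green and Harris \cite{egh}; a proof of their conjecture on Hilbert functions has recently been announced in \cite{oai}. We do not use these results. What we need is the statement about the curves dominated by $Y$ when the base locus is larger than $\Gamma$.
\end{rem}

\subsection{A lemma on $1$--forms}
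A space $U$ of holomorphic $1$--forms is \emph{isotropic} if $\alpha\wedge\beta=0$ for all $\alpha,\beta\in U$. We need the following quantitative form of the Castelnuovo--de Franchis theorem, and we include a proof for lack of a reference. The choice of basis in the proof is an instance of operator scaling (cf.\ \cite{gur}).

\begin{lem}\label{lem:forms}
Let $Z$ be a smooth projective variety of dimension at least $2$, and let $W\subseteq H^0(\Omega^1_Z)$ be a subspace of dimension $a\geqslant 2$. Let $r$ be the rank of $\bigwedge^2W\to H^0(\Omega^2_Z)$, and let $U\subseteq W$ be an isotropic subspace of maximal dimension $b$.
\begin{itemize}
\item[(i)] If $b\leqslant a/2$, then $r\geqslant a^2/4$.
\item[(ii)] If $b>a/2$, then $r\geqslant b(a-b)$. If moreover $W\oplus\overline W\subseteq H^1(Z,\C)$ is defined over $\Q$, then so is $U\oplus\overline U$.
\end{itemize}
\end{lem}

\begin{proof}
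By the Lefschetz hyperplane theorem we may assume that $Z$ is a surface.

(i) For a holomorphic $2$--form $\kappa$ set $\|\kappa\|^2=\int_Z\kappa\wedge\bar\kappa$. For $\alpha\in W$ let $[\alpha]$ be the real $(1,1)$--class of $\sqrt{-1}\,\alpha\wedge\bar\alpha$, so that $[\alpha]\cdot[\beta]=\|\alpha\wedge\beta\|^2$. To a basis $\alpha_1,\dots,\alpha_a$ of $W$ we attach the class $\Omega=\sum[\alpha_i]$ and the hermitian matrix
\[
M=\Bigl(\int_Z\sqrt{-1}\,\alpha_i\wedge\bar\alpha_j\wedge\Omega\Bigr)_{i,j},
\]
whose trace is $\Omega^2$.

We first show that $\Omega^2$ has a positive lower bound on the $\mathrm{SL}_a(\C)$--orbit of a fixed basis. Consider the metric for which the fixed basis is orthonormal. For any basis in the orbit we can write $\Omega=\sum t_i[e_i]$, where $e_1,\dots,e_a$ is orthonormal, $t_1\geqslant\dots\geqslant t_a>0$ and $\prod t_i=1$. The forms $e_1\wedge e_j$ with $j\leqslant b+1$ are not all zero, since otherwise $e_1,\dots,e_{b+1}$ would span an isotropic subspace. By compactness of the unitary group, $\sum_{j\leqslant b+1}\|e_1\wedge e_j\|^2\geqslant c$ for a constant $c>0$. Since $b\leqslant a/2$, we have $1\leqslant t_1^b\,t_{b+1}^{a-b}\leqslant (t_1t_{b+1})^{a/2}$. Hence $\Omega^2\geqslant c\,t_1t_{b+1}\geqslant c$.

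Thus $\ln(\Omega^2)$ is a smooth function on $\mathrm{SL}_a(\C)$ which is bounded below. A right invariant metric is complete, so for such a metric the gradient takes arbitrarily small values. The derivative of $\ln(\Omega^2)$ in the direction of a traceless hermitian matrix $(x_{ij})$ is $4\sum \bar x_{ij}M_{ij}/\tr(M)$. Therefore, given $\epsilon>0$, we can choose the basis so that all eigenvalues of $M$ are at most $(1+\epsilon)\Omega^2/a$.

From now on we use the metric on $W$ for which this last basis is orthonormal, and the induced norm $|\cdot|$ on $\bigwedge^2W$. The hermitian form $\rho(\tau)=\|\tau\|^2$ on $\bigwedge^2W$ is positive semidefinite of rank $r$, and $\tr(\rho)=\Omega^2/2$. Let $\alpha,\beta\in W$ be orthonormal and set $\xi=[\alpha]+[\beta]$. The Hodge index theorem gives
\[
2\rho(\alpha\wedge\beta)=\xi^2\leqslant \frac{(\xi\cdot\Omega)^2}{\Omega^2}\leqslant \frac{4(1+\epsilon)^2}{a^2}\,\Omega^2 .
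\]
In other words,
\begin{equation}\label{eq:dec}
\rho(\tau)\leqslant \frac{4(1+\epsilon)^2}{a^2}\,\tr(\rho)\,|\tau|^2\quad\text{for all decomposable }\tau\in\textstyle\bigwedge^2W .
\end{equation}
For $z\in Z$, evaluation of $2$--forms at $z$ is a decomposable linear form on $\bigwedge^2W$, being the determinant of a map $W\to\C^2$. So, given a volume form $dv$ on $Z$, there are decomposable vectors $\tau_z$ such that $\rho=\int_Z|\langle\,\cdot\,,\tau_z\rangle|^2\,dv$. Then $\tr(\rho)=\int_Z|\tau_z|^2\,dv$, and by \eqref{eq:dec}
\[
\tr(\rho^2)=\int_Z\rho(\tau_z)\,dv\leqslant \frac{4(1+\epsilon)^2}{a^2}\,\tr(\rho)^2 .
\]
On the other hand $\tr(\rho)^2\leqslant r\tr(\rho^2)$ by the Cauchy--Schwarz inequality. Letting $\epsilon\to0$, we get $r\geqslant a^2/4$.

(ii) Here $b\geqslant 2$. By the Castelnuovo--de Franchis theorem there is a fibration $\varphi\colon Z\to X'$ onto a curve such that $U\subseteq\varphi^*H^0(K_{X'})$. By maximality $U=W\cap\varphi^*H^0(K_{X'})$. Hence $U\oplus\overline U=(W\oplus\overline W)\cap\varphi^*H^1(X',\C)$, which proves the rationality assertion.

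If $\beta\in W$ restricts to zero on a smooth fibre, then it does so on all smooth fibres, because its class is locally constant. Then $U+\C\beta$ is isotropic, so $\beta\in U$. Thus a basis $\beta_1,\dots,\beta_{a-b}$ of a complement of $U$ in $W$ restricts to independent forms on every smooth fibre. Suppose that $\sum u_i\wedge\beta_i=0$ with $u_i\in U$. Writing $u_i=f_i(t)\,dt$ in a local coordinate $t$ on $X'$, we see that $\sum f_i(t)\beta_i$ vanishes on the fibre over a general $t$. Hence all $u_i$ are zero, and $r\geqslant b(a-b)$.
\end{proof}

\section{Abelian subvarieties of $W_d(C)$}\label{sec:main}

\subsection{The covering theorem}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a smooth, irreducible, projective curve and let $A\subseteq J(C)$ be an abelian subvariety of dimension $a>0$. Assume that $W_d(C)$ contains a translate of $A$. Then there is a morphism $\pi\colon C\to X$ of degree $k\geqslant 1$, with $X$ a smooth curve of genus $h$, such that one of the following occurs:
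\begin{itemize}
\item[(a)] $A\subseteq\pi^*(J(X))$, $a^2<16d$ and
\[
kh\leqslant \frac{32\,d^2}{a^2};
\]
\item[(b)] $A\cap\pi^*(J(X))$ contains an abelian variety of dimension $b>a/2$, with $b(a-b)<4d$, and
\[
k(h-1)\leqslant 20\,d\log^2(4d).
\]
\end{itemize}
In particular, if the genus $g$ of $C$ satisfies $g-1>\max\{32\,d^2/a^2,\ 20\,d\log^2(4d)\}$, then $k\geqslant 2$ and $a/2<h<g$.
\end{thm}

\begin{rem}
In \cite{df,cmp} one considers subvarieties of $W^s_d(C)$ which are stable under translation by $A$. If there is such a subvariety, then subtracting $s$ fixed points we find a translate of $A$ in $W_{d-s}(C)$. So Theorem \ref{thm:main} applies with $d-s$ in place of $d$.
\end{rem}

The proof needs three lemmas and some notation. Set $\widehat A=\Pic^0(A)$ and identify $A$ with $\Pic^0(\widehat A)$ by means of the Poincar\'e bundle $\mathcal P$. Given an ample line bundle $N$ on $A$, let $P$ be the variety of effective divisors on $A$ which are algebraically equivalent to $N$. The map
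\[
q\colon P\to\widehat A,\qquad \Theta\mapsto\OO_A(\Theta)\otimes N^{-1},
\]
is a projective bundle. Let $\mathcal D\subset A\times P$ be the universal divisor. For $x\in A$ set $\mathcal D_x=\{\Theta\in P\ |\ x\in\Theta\}$. Then $\OO_P(\mathcal D_x-\mathcal D_0)=q^*x$.

Let $L+A$ be the translate of $A$ contained in $W_d(C)$. The conclusion of the theorem gets stronger when $d$ decreases. So we are free to replace $L$ by $L(-F)$, with $F$ effective, as long as all classes in the new translate are effective.

\begin{lem}\label{lem:gamma}
After such a replacement, there are an ample line bundle $N$ on $A$ and a morphism $\gamma\colon C\to P$ such that $\gamma^*\OO_P(\mathcal D_x)=L\otimes x$ for all $x\in A$. If $\psi=q\circ\gamma$, then $\psi^*\colon A\to J(C)$ is the inclusion. In particular $\psi(C)$ generates $\widehat A$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be a line bundle on $A\times C$ whose restriction to $\{x\}\times C$ is $L\otimes x$. Its direct image on $A$ has positive rank. So, after twisting by a line bundle from $A$, it has a nonzero section. We remove from the divisor of this section all components of the form $A\times\{p\}$, which amounts to a replacement of $L$ as above. We are left with a divisor $\mathcal Z$ which cuts out a divisor $\Theta_p$ on $A\times\{p\}$ for every $p\in C$.

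Fix $p_0\in C$, and set $N=\OO_A(\Theta_{p_0})$ and $\psi(p)=\OO_A(\Theta_p)\otimes N^{-1}$. By the seesaw principle, $\OO(\mathcal Z)=(\mathrm{id}\times\psi)^*\mathcal P\otimes(N\boxtimes L)$. Restricting to $\{x\}\times C$ we get $\psi^*x=x$, so $\psi(C)$ generates $\widehat A$. If $N$ were not ample, all effective divisors algebraically equivalent to $N$ would be pulled back from one quotient of $A$ of smaller dimension, and $\psi(C)$ would lie in a proper abelian subvariety. Hence $N$ is ample, and we set $\gamma(p)=\Theta_p$.
\end{proof}

Consider the abelian variety
\[
G=\{(x_1,\dots,x_4)\in A^4\ |\ x_1+\dots+x_4=0\},
\]
with projections $p_i\colon G\to A$. Since $\bigotimes p_i^*\xi$ is trivial for all $\xi\in\widehat A$, we have a morphism
\[
\nu\colon P\to|\mathcal M|,\qquad \Theta\mapsto\sum_{i=1}^4p_i^*\Theta,\qquad\text{where }\ \mathcal M=\bigotimes_{i=1}^4 p_i^*N .
\]

\begin{lem}\label{lem:quadrics}
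The morphism $\nu$ is an embedding, and $\nu(P)$ is set theoretically an intersection of quadrics.
\end{lem}

\begin{proof}
For $i\neq j$ one has $\ker(p_i)+\ker(p_j)=G$, so no prime divisor of $G$ is stable under both kernels. Hence $\Theta$ can be recovered from $\nu(\Theta)$, and the four divisors $p_i^*\Theta$ have no common components. The differential of $\nu$ sends $u\in H^0(\OO_\Theta(\Theta))$ to a section of the normal bundle of $\nu(\Theta)$ which agrees with $p_1^*u$ at the generic points of $p_1^*\Theta$. So it is injective, and $\nu$ is an embedding.

For $i\neq j$ let $G_{ij}\cong A$ be the subgroup of $G$ where all coordinates except $x_i$ and $x_j$ vanish. Let $\{i,j\}\cup\{i',j'\}=\{1,2,3,4\}$, and take $u\in G_{ij}$ and $v\in G_{i'j'}$. Each $p_l^*\Theta$ is stable under one of the translations $t_u,t_v$. So every $Z\in\nu(P)$ satisfies
\begin{equation}\label{eq:square}
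Z+t_{u+v}^*Z=t_u^*Z+t_v^*Z .
\end{equation}
Fix an isomorphism $\mathcal M\otimes t_{u+v}^*\mathcal M\cong t_u^*\mathcal M\otimes t_v^*\mathcal M$. If $f$ is an equation of $Z\in\nu(P)$, then
\[
f\cdot t^*_{u+v}f=c\cdot t_u^*f\cdot t_v^*f
\]
with $c\in\C^*$. The factor $c$ is a regular function on $P$, hence it is constant. With this value of $c$, the displayed identity is a system of quadratic equations in $f$, which hold on $\nu(P)$ and imply \eqref{eq:square}. In the same way we get linear equations which hold on $\nu(P)$ and imply that $Z$ is invariant under permutations of the coordinates.

Conversely, let $Z\in|\mathcal M|$ satisfy all these equations, and let $Z_0$ be a component of $Z$. If $Z_0$ were stable under neither $G_{ij}$ nor $G_{i'j'}$, then for general $u$ and $v$ it would appear on the left hand side of \eqref{eq:square} but not on the right hand side. So $Z_0$ is stable under three groups $G_{ij}$, one for each of the three partitions of $\{1,2,3,4\}$ into pairs. If the three pairs had an index in common, these groups would generate $G$, which is impossible. Hence the three pairs omit the same index $l$, and the groups generate $\ker(p_l)$.

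It follows that $Z=\sum p_l^*\Theta_l$ for uniquely determined effective divisors $\Theta_l$ on $A$. By symmetry they all equal the same divisor $\Theta$. Pulling back classes by $x\mapsto(x,-x,0,0)$, we get $2\Theta\equiv 2N$. Thus $\Theta\in P$ and $Z=\nu(\Theta)$.
\end{proof}

We identify $P$ with $\nu(P)$. Set $\Gamma=\gamma(C)$ and let $\pp^n\subseteq|\mathcal M|$ be its linear span. Let $\delta$ be the degree of $\Gamma$ and $k_0$ the degree of $C\to\Gamma$. Evaluation at a point $(x_1,\dots,x_4)\in G$ is a linear form on $|\mathcal M|$, which cuts out the divisor $\mathcal D_{x_1}+\dots+\mathcal D_{x_4}$ on $P$. Moreover $\Gamma$ is not rational, because $q$ is not constant on it. Hence
\begin{equation}\label{eq:delta}
k_0\delta=4d,\qquad 2\leqslant n<\delta .
\end{equation}

Set $W=H^0(\Omega^1_{\widehat A})$. The next lemma is close in spirit to Ran's lower bound for intersection numbers of subvarieties of abelian varieties \cite{ran}.

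\begin{lem}\label{lem:cup}
Let $Y\subseteq P\cap\pp^n$ be an irreducible variety containing $\Gamma$, and let $\widetilde Y$ be a resolution of singularities of $Y$. Then $q^*\colon W\to H^0(\Omega^1_{\widetilde Y})$ is injective, and the rank $r$ of $\bigwedge^2W\to H^0(\Omega^2_{\widetilde Y})$ is at most $n-1$.
\end{lem}

\begin{proof}
The first assertion holds because $q(\Gamma)$ generates $\widehat A$. Set $V=H^1(\OO_{\widehat A})$, the tangent space of $A$ at the origin. By conjugation, $r$ is the rank of the cup product $V\otimes V\to H^2(\OO_{\widetilde Y})$.

A given point of $P$ does not lie on $\mathcal D_x$ for general $x$. Choose successively general points $x_1,x_2,x_3\in A$, set $x_4=-x_1-x_2-x_3$, and let $D_i$ be the pull back of $\mathcal D_{x_i}$ to $\widetilde Y$, with equation $s_i$. Then $D_1$ and $D_2$ are divisors with no common component. Moreover $D_3$ and $D_4$ contain no associated point of the scheme $S=D_1\cap D_2$.

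Moving $x_i$ in the direction $v\in V$ gives a section $\partial_vs_i\in H^0(\OO_{D_i}(D_i))$. Its coboundary in $H^1(\OO_{\widetilde Y})$ is the corresponding derivative of $x\mapsto \OO_{\widetilde Y}(\mathcal D_x)$, that is, $q^*v$, up to a fixed sign. The Koszul resolution
\[
0\to\OO_{\widetilde Y}\to\OO_{\widetilde Y}(D_1)\oplus\OO_{\widetilde Y}(D_2)\to\OO_{\widetilde Y}(D_1+D_2)\to\OO_S(D_1+D_2)\to0
\]
is the tensor product of the resolutions $\OO_{\widetilde Y}\to\OO_{\widetilde Y}(D_i)$ of $\OO_{D_i}(D_i)$, for $i=1,2$. So its double coboundary $H^0(\OO_S(D_1+D_2))\to H^2(\OO_{\widetilde Y})$ sends $\partial_vs_1\cdot\partial_ws_2$ to $\pm\, q^*v\cup q^*w$. Therefore the products $\partial_vs_1\cdot\partial_ws_2$, with $v,w\in V$, span a space of dimension at least $r$. Multiplication by $s_3s_4$ is injective on $S$, so the same is true for the sections
\begin{equation}\label{eq:sections}
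\partial_vs_1\cdot\partial_ws_2\cdot s_3s_4\in H^0(\OO_S(1)).
\end{equation}

Trivialize $\mathcal M$ near $(x_1,\dots,x_4)$. Evaluation at the nearby points of $G$ gives a holomorphic family $\sigma$ of linear forms on $\pp^n$, and all derivatives of $\sigma$ are again linear forms. Locally on $\widetilde Y$ we have $\sigma=s_1s_2s_3s_4$ up to a unit, where $s_i$ depends only on $x_i$. Differentiate $\sigma$ in the directions $(v,0,0,-v)$ and $(0,w,0,-w)$, and restrict to $S$. All terms divisible by $s_1$ or $s_2$ disappear, and what remains is \eqref{eq:sections}. Hence the restriction map
\[
H^0(\OO_{\pp^n}(1))\to H^0(\OO_S(1))
\]
has rank at least $r$.

The kernel of this map contains the evaluations at all points of $G$ with first coordinate $x_1$. These cut out a moving divisor on $C$, so they span a space of dimension at least $2$. Thus $r\leqslant n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
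If $a=1$, then (b) holds with $X=\widehat A$ and $\pi=\psi$. Assume $a\geqslant 2$. By \eqref{eq:delta} we may apply Proposition \ref{prop:key} to $\Gamma\subset\pp^n$. Let $Y$ be the variety it provides. By Lemma \ref{lem:quadrics} we have $Y\subseteq P$. So Lemma \ref{lem:cup} applies, and it gives
\begin{equation}\label{eq:r}
r\leqslant n-1<4d .
\end{equation}
Let $U\subseteq W$ be a subspace which is isotropic on $\widetilde Y$, of maximal dimension $b$. If $Y$ is a curve, then $U=W$.

Suppose first that $b\leqslant a/2$. By Lemma \ref{lem:forms}, (i), and \eqref{eq:r}, we have $a^2/4\leqslant n-1<4d$. Let $X$ be the normalization of $\Gamma$ and let $\pi\colon C\to X$ be the induced morphism, so that $k=k_0$. Since $\psi$ factors through $\pi$, we have $A\subseteq\pi^*(J(X))$. Castelnuovo's bound \cite[Chapter III, \S 2]{acgh} gives
\[
h\leqslant\sum_{j\geqslant1}\max\{0,\ \delta-1-j(n-1)\}\leqslant\frac{\delta^2}{2(n-1)}\leqslant\frac{32\,d^2}{k^2a^2},
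\]
so we are in case (a).

Suppose now that $b>a/2$. Then $b(a-b)<4d$ and $U\oplus\overline U$ is a rational Hodge substructure of $H^1(\widehat A)$. This is clear if $Y$ is a curve, and it follows from Lemma \ref{lem:forms}, (ii), and \eqref{eq:r} otherwise. Hence there is an abelian subvariety $A'\subseteq A$ of dimension $b$ such that $U$ is the space of $1$--forms of the quotient $\widehat A\to\widehat{A'}$.

Let $f\colon Y\to\widehat{A'}$ be the composition of $q$ with this quotient map. Since $U$ is isotropic, $f(Y)$ has dimension at most $1$. Since $q(\Gamma)$ generates $\widehat A$, the map $f$ is not constant on $\Gamma$. So $f(Y)$ is a curve, and $f|_\Gamma$ has some degree $e>0$. Let $X$ be the normalization of $f(Y)$ and let $\pi\colon C\to X$ be the morphism induced by $f\circ\gamma$, of degree $k=k_0e$. Dualizing $C\to X\to\widehat{A'}$ and using Lemma \ref{lem:gamma}, we get $A'\subseteq\pi^*(J(X))$. Finally, by Proposition \ref{prop:key} and \eqref{eq:delta},
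\[
k(h-1)\leqslant 5\,k_0\delta\log^2\delta\leqslant 20\,d\log^2(4d),
\]
so we are in case (b).
\end{proof}

\subsection{Consequences and examples}

\begin{cor}\label{cor:large}
Assume that (*) holds with $a\geqslant 4\sqrt d$. Then there is a morphism $\pi\colon C\to X$ of degree $k\geqslant 1$ onto a smooth curve of genus $h$, such that $A\cap\pi^*(J(X))$ has codimension less than $8d/a$ in $A$ and
\[
k\leqslant \frac{20\,d\log^2(4d)}{h-1}\leqslant 54\,\frac da\,\log^2(4d).
\]
\end{cor}

\begin{proof}
Case (a) of Theorem \ref{thm:main} cannot occur. In case (b) we have $a-b<4d/b<8d/a$. Moreover $a\geqslant 4$, so $h-1\geqslant b-1\geqslant (a-1)/2\geqslant 3a/8$.
\end{proof}

\begin{cor}\label{cor:noinv}
Let $C$ be a curve of genus $g$ with no morphism of degree at least $2$ onto a curve of positive genus. Assume $20\,d\log^2(4d)<g-1$. Then every translate of an abelian variety contained in $W_d(C)$ has dimension at most $d\sqrt{32/g}$. If $C$ is defined over a number field $\mathbb K$, the same bound holds for the dimension of the Zariski closure of the set of $\mathbb K$--rational points of $W_d(C)$.
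\end{cor}

\begin{proof}
In Theorem \ref{thm:main} we must have $k=1$ and $h=g$, so case (a) occurs. By \cite{f}, the Zariski closure in question is a finite union of translates of abelian subvarieties.
\end{proof}

\begin{cor}\label{cor:simple}
Let $B$ be a simple abelian variety of dimension $a$ and let $H$ be an ample line bundle on $B$. If an irreducible curve in $B$ has degree $d$ with respect to $H$ and geometric genus $g$, then
\[
g-1\leqslant\max\Bigl\{\frac{32\,d^2}{a^2},\ 20\,d\log^2(4d)\Bigr\}.
\]
\end{cor}

\begin{proof}
Let $u\colon C\to B$ be the normalization of the curve. Then $A=u^*(\Pic^0(B))$ is simple of dimension $a$. A general translate of a divisor of $|H|$ does not contain $u(C)$, so $u^*H+A\subseteq W_d(C)$. Let $\pi\colon C\to X$ be as in Theorem \ref{thm:main}. Since $A$ is simple, we have $A\subseteq\pi^*(J(X))$. Hence the pull backs to $C$ of the $1$--forms of $B$ come from $X$. Integrating them, we see that $u$ factors through $\pi$ in an analytic neighbourhood of every point of $C$. As $u$ is birational onto its image, $\pi$ is \'etale. So $g-1=k(h-1)$.
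\end{proof}

We finish by showing that the two terms in Theorem \ref{thm:main} and in Corollary \ref{cor:simple} cannot be substantially improved. Let $X_0$ be a non--hyperelliptic curve of genus $a\geqslant3$ with simple jacobian. We identify the symmetric product $X_0(2)$ with $W_2(X_0)\subset J(X_0)$. On this surface let $x$ be the class of $X_0+p$ and $\theta$ the restriction of the principal polarization. Then (see \cite[Chapters VII, VIII]{acgh})
\[
x^2=1,\qquad x\cdot\theta=a,\qquad\theta^2=a(a-1),\qquad K_{X_0(2)}\equiv\theta+(a-3)x .
\]
By the proof of Corollary \ref{cor:simple}, the normalization $C$ of any irreducible curve on $X_0(2)$ satisfies (*) with $d=\theta\cdot C$, and every $\pi$ as in Theorem \ref{thm:main} has $k(h-1)=g-1$.

\begin{ex}\label{ex:sharp}
For $m\geqslant 2a+1$, a line bundle of degree $m$ on $X_0$ induces a very ample linear system of class $mx$ on $X_0(2)$. Let $C$ be a very general member. Then
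\[
d=ma,\qquad g-1=\frac{m(m+2a-3)}2>\frac{d^2}{2a^2}.
\]
We claim that $C$ has no morphism $\pi\colon C\to X$ of degree at least $2$ onto a curve of positive genus. By \cite{cg} the abelian variety $J(C)/A$ is simple. Its dimension $g-a$ is larger than $(g+1)/2$, hence larger than the genus of $X$. So we would have $\pi^*(J(X))=A$. Then the difference of two points of $C$ in $J(X_0)$ would be constant along a non--diagonal component of $C\times_XC$. Thus $C$ would be stable under translation by some $\tau\neq0$, which is a torsion point because $g>1$. Now $W_2(X_0)+\tau\neq W_2(X_0)$, since the theta divisor is stable under no nonzero translation. Hence a very general $C$ lies in none of the countably many sets $W_2(X_0)\cap(W_2(X_0)+\tau)$, and the claim follows.

So the term $32\,d^2/a^2$ is optimal up to a factor $64$. Taking $m$ to be a large constant multiple of $a\log^2a$, we also see that the hypothesis $a\geqslant4\sqrt d$ of Corollary \ref{cor:large} cannot be weakened by more than a factor of order $\log d$.
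\end{ex}

\begin{ex}
Let $m\geqslant2$ and let $X_0\to\pp^1$ be a very general simple covering of degree $m+2$ and genus $a\geqslant 3$. The effective divisors of degree $2$ contained in a fibre form an irreducible curve on $X_0(2)$. Its class is $\theta+(m+1-a)x$ by \cite[Lemma VIII.3.2]{acgh}, so $d=ma$. Its normalization $C$ is a covering of $\pp^1$ of degree $\binom{m+2}{2}$, with $m$ simple ramification points over each of the $2(a+m+1)$ branch points. By the Hurwitz formula,
\[
g=d+\binom m2 .
\]
So $k(h-1)\geqslant d$ for every integral value $m\geqslant2$ of the ratio $d/a$. Hence the term $20\,d\log^2(4d)$ cannot be replaced by anything smaller than $d$.
\end{ex}

\end{document}
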